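\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact quasi-resonances and critical masses near the black hole--wormhole transition in Covariant Effective Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the long-lived quasinormal modes of a massive scalar field on the symmetric wormhole of Covariant Effective Quantum Gravity. We prove that, close enough to the black hole--wormhole transition, every low-lying mode with multipole number $\ell$ becomes exactly undamped at precisely $\ell+1$ values of the field mass $\mu$ in the small-mass regime. The critical masses are $\mu\simeq\omega(1+M^2\omega^2/2j^2)$, $j=1,\dots,\ell$, and $\mu\simeq\sqrt2\,\omega$. The first $\ell$ of them correspond to Bohr levels whose principal quantum numbers are forbidden for bound states. For $\ell\ge1$ a mode that has left the damped spectrum therefore returns to it at a larger mass. We also obtain a formula for the damping rate that holds uniformly through the threshold $\omega=\mu$. As the quantum parameter $\xi$ decreases to its transition value $\xi_c$, the critical masses tend to zero like $1/|\ln(\xi/\xi_c-1)|$, whereas those of the black holes are bounded away from zero.
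\end{abstract}

\maketitle

\section{Introduction}

Quasinormal modes (QNMs) encode the response of a compact object to perturbations \cite{KS,KZreview}. When the perturbing field is massive, the damping rate of a mode can fall to zero at a finite critical mass. Such \emph{quasi-resonances} were found numerically for Reissner--Nordstr\"om and Schwarzschild black holes \cite{OS,KZ}. In the accepted picture each mode has one critical mass, beyond which it is lost from the spectrum. Critical masses of black holes have since been computed numerically \cite{Crit,Skyrme} and derived in the eikonal WKB approximation \cite{Hod}.

Less is known for wormholes. Churilova, Konoplya and Zhidenko \cite{CKZ} inferred quasi-resonances by extrapolating WKB data, and conjectured that they are generic for asymptotically flat wormholes with nonzero radial tidal force. Later computations also find that the damping falls with the mass \cite{Skv}. We know of no proof that a wormhole QNM reaches the real axis at a finite mass, and of no formula for that mass.

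The quantum-corrected metric of Ref.~\cite{Zhang} describes a black hole or a wormhole, depending on a parameter $\xi$. Konoplya and Stashko \cite{KSt} found very long-lived massless modes on its symmetric wormhole just beyond the transition. L\"utf\"uo\u{g}lu \cite{Lut} added a field mass. On the black hole side he inferred quasi-resonances by extrapolation, noting that his methods could not resolve them. On the wormhole side he observed that the mass prolongs the life of the trapped mode.

In this work we follow the trapped modes analytically, from zero mass through the threshold $\omega=\mu$ and beyond. We prove that they become quasi-resonances in every multipole, locate all the critical masses in the small-mass regime, and show that each mode has $\ell+1$ of them. Two ingredients have well-known precedents. One is the description of massless modes as standing waves in a logarithmically long cavity \cite{DS,Bueno,CP}. The other is the Coulomb penetration factor of effective-range theory \cite{HOT,GS}. In that theory the Coulomb branch cut normally keeps poles off the negative imaginary momentum axis \cite{KH}. Our quasi-resonances occur at the exceptional points where the discontinuity across this cut vanishes.

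The paper is organized as follows. Section~\ref{sec:metric} describes the geometry and Sec.~\ref{sec:wave} the spectral problem. In Sec.~\ref{sec:methods} we construct the outgoing solution with uniform error bounds. Section~\ref{sec:qnms} contains the main theorem, its proof and its consequences, and Sec.~\ref{sec:concl} concludes.

\section{Black hole and wormhole metric}\label{sec:metric}

We set $M=1$. The metric of Ref.~\cite{Zhang} is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{fh}+r^2d\Omega^2,\qquad
f=1-\frac{r^2}{\xi^2}\arcsin\frac{r_m^3}{r^3},\qquad
h=1-\frac{r_m^6}{r^6},
\end{equation}
where $r_m=(2\xi^2)^{1/3}$. For $\xi\le\xi_c=\pi^{3/2}/\sqrt2$ it has a horizon. For $\xi>\xi_c$ we join two copies of the region $r\ge r_m$ at the throat, as in Refs.~\cite{KSt,Lut}. The distance from the transition is measured by
\begin{equation}
\epsilon=f(r_m)=1-(\xi_c/\xi)^{2/3},\qquad \lambda=\ln(1/\epsilon),
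\end{equation}
in terms of which $r_m=\pi/(1-\epsilon)$.

Throughout, $\ell\ge0$ is fixed and $0\le\xi\le5$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $\ell$.

Define $y$ by $dy=dr/\sqrt h$, with $y=0$ at the throat or horizon, and put $\sin\vartheta=r_m^3/r^3$. Then $\sqrt h=\cos\vartheta$ and $d\vartheta/dy=-3r_m^3/r^4$, so that
\begin{equation}\label{fy}
\frac{df}{dy}=\frac{2}{r^2}\,(3-2\vartheta\cot\vartheta),\qquad
\frac{2}{r^2}\le\frac{df}{dy}\le\frac{6}{r^2}.
\end{equation}
The tortoise coordinate is given by $dr_*=dy/f$. We shall match solutions at the radius $r=R+1$, where $R\ge20$ is a large fixed number. Near the throat $f=\epsilon+6y/r_m^2+O(y^2)$. The tortoise distance from the throat to the matching radius is therefore
\begin{equation}\label{L}
L=\frac{\pi^2}{6}\,\lambda+O(1),\qquad \epsilon\to0 .
\end{equation}
For a black hole $L=\infty$.

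\section{Perturbation equation and boundary conditions}\label{sec:wave}

For the field $e^{-i\omega t}Y_{\ell m}\Phi(r)$ of mass $\mu$, the function $\Psi=r\Phi$ satisfies\footnote{The expressions for $r_m$ and for the mass term of $V$ are misprinted in Ref.~\cite{Lut}. We use those that follow from the metric and the Klein--Gordon equation.}
\begin{equation}\label{wave}
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad
V=f\left[\frac{\Lambda}{r^2}+\mu^2+\frac{\sqrt h}{r}\frac{df}{dy}+\frac{f}{2r}\frac{dh}{dr}\right],
\end{equation}
with $\Lambda=\ell(\ell+1)$. On the wormhole $V$ is continuous, nonnegative and even. Modes are thus even or odd, with $d\Psi/dr_*=0$ or $\Psi=0$ at the throat, respectively.

In the exterior we use $\rho=r-1$ and $\chi=\sqrt P\,\Phi$, where $P=r^2f\sqrt h$. With a prime denoting $d/d\rho$,
\begin{equation}
\chi''+Q\chi=0,\qquad
Q=\frac{\omega^2}{f^2h}-\frac{\mu^2}{fh}-\frac{\Lambda}{r^2fh}-\frac{(\sqrt P)''}{\sqrt P}.
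\end{equation}
Since $f=1-2/r+O(r^{-7})$, both $r^2fh$ and $P$ equal $\rho^2-1+O(\rho^{-4})$. It follows that
\begin{equation}\label{Q}
Q=k^2+\frac{2b}{\rho}-\frac{\Lambda}{\rho^2}+w,\qquad
k^2=\omega^2-\mu^2,\qquad b=2\omega^2-\mu^2=\mu^2+2k^2,
\end{equation}
\begin{equation}\label{w}
w=b\,w_1(\rho)+k^2w_2(\rho)+w_3(\rho),\qquad w_{1},w_2=O(\rho^{-2}),\quad w_3=O(\rho^{-4}).
\end{equation}
The $w_i$ are real power series in $1/\rho$, convergent for $|\rho|\ge R/2$. The shift from $r$ to $\rho$ has removed the $\rho^{-3}$ term from $w_3$. This is needed to locate the largest critical mass.

The \emph{outgoing solution} is the one that decays along the rays $0<\arg(k\rho)<\pi$, continued to the real axis along circular arcs. For $k>0$ it behaves as $e^{ik\rho}\rho^{ib/k}$ on the real axis, and it depends holomorphically on $k\ne0$ and $b$ (Ref.~\cite{Olver}, Chap.~7). As usual, $k$ is continued from $\omega>\mu$ into the lower half of the $\omega$ plane. A QNM is a solution that is outgoing at both ends of the wormhole, or outgoing at infinity and ingoing at the horizon.

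On reaching the segment $0<\omega<\mu$ from below we have $k=-iq$ with $q>0$. A \emph{quasi-resonance} is a QNM on this segment. To follow modes slightly across the segment, we work in the domain
\begin{equation}\label{domain}
\mathcal D=\{(\omega,\mu):\ 0\le\mu\le\delta,\ |\omega|\le\delta,\ \re\omega\ge0,\ \im\omega\le(\mu-\re\omega)_+\},
\end{equation}
where $(a)_+=\max(a,0)$ and $\delta>0$ is small. In $\mathcal D$ we have $-5\pi/8\le\arg k\le0$.

For real $\omega$ the flux of the outgoing solution,
\begin{equation}\label{flux}
J(\omega,\mu)=\im(\bar\chi\chi')=\im\Big(\bar\Psi\,\frac{d\Psi}{dr_*}\Big),
\end{equation}
does not depend on position. Either throat condition forces $J=0$, which is impossible for $\omega>\mu$. For $\omega<\mu$ the outgoing solution grows exponentially, and its flux measures the Stokes multiplier at infinity. We therefore have to find the zeros of $J$.

\section{Methods}\label{sec:methods}

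The estimates must be uniform as $k\to0$, where the Sommerfeld parameter $b/k$ diverges. We express them through
\begin{equation}
\eta=\sqrt{|k|^2+\mu^2},\qquad p=|k|+\mu^2 .
\end{equation}
For small $\delta$ these obey $|\omega|\le\eta$, $|b|\le2\eta^2$ and $\eta^2\le p\le2\eta$.

\subsection{The outgoing solution}

For $w=0$ the outgoing solution is a Whittaker function. With $\kappa=ib/k$ and $\zeta=-2ik\rho$, we normalize it as
\begin{equation}\label{u}
u=\frac{\Gamma(\ell+1-\kappa)}{(2\ell)!}(-2ik)^\ell\,W_{\kappa,\ell+1/2}(\zeta)
=\frac{\rho^{-\ell}e^{ik\rho}}{(2\ell)!}\int_0^\infty e^{-\tau}\tau^{2\ell}\Big(1+\frac\zeta\tau\Big)^{\ell+\kappa}d\tau .
\end{equation}
The integral representation \cite{DLMF} holds for $\re\kappa<\ell+1$ and $|\arg\zeta|<\pi$. In $\mathcal D$ we have $\re\kappa\le2|k|$. The exact solution $\chi$ is normalized by $\chi/u\to1$ at infinity.

For real $\omega$ the flux of $u$ is
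\begin{equation}\label{J0}
J_0=\frac{4^\ell}{[(2\ell)!]^2}\;2\pi b\prod_{j=1}^{\ell}(b^2+j^2k^2)\times
\begin{cases}(1-e^{-2\pi b/k})^{-1},&\omega>\mu,\\ 1,&\omega<\mu .\end{cases}
\end{equation}
The first case follows from $W_{\kappa,\ell+1/2}\sim e^{-\zeta/2}\zeta^\kappa$ and
$|\Gamma(\ell+1-i\sigma)|^2=(\pi\sigma/\sinh\pi\sigma)\prod_{j=1}^\ell(j^2+\sigma^2)$.
In the second case $\arg\zeta=-\pi$ on the real axis. The logarithmic series for $W$ (Ref.~\cite{DLMF}, Eq.~13.2.9) then shows that $u$ is a real function plus $AF\ln\zeta$. Here $F=\rho^{\ell+1}(1+\dots)$ is the real regular solution and
\[
A=-\frac{2^{2\ell+1}\,b}{(2\ell)!\,(2\ell+1)!}\prod_{j=1}^\ell(b^2-j^2q^2).
\]
Thus $\im u=-\pi AF$, and letting $\rho\to0$ gives $J_0=-\pi(2\ell+1)A$.

Let $\chi_0=\sqrt P\,\Phi_0\sim\rho^{-\ell}$ be the Frobenius solution at infinity for $\omega=\mu=0$. For large $R$ it is positive on $\rho\ge R$.

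\medskip
\noindent\textbf{Lemma 1.} \emph{For sufficiently small $\delta$, the following statements hold uniformly in $\mathcal D$ with $\omega\ne\mu$.}

(a) \emph{$\chi(R)\to\chi_0(R)$ and $\chi'(R)\to\chi_0'(R)$ as $\eta\to0$.}

(b) \emph{The function $g=\chi'(R)/\chi(R)$ obeys $|\partial_\omega g|+|\partial_\mu g|\le C\eta/p$.}

(c) \emph{For real $\omega$, $J=J_0+O(\eta^2p^{2\ell+1})$.}

\medskip
\noindent\emph{Proof.} We work on the ray $\rho=xe^{i\theta}$, $x\ge R$, with $\theta=5\pi/8-\arg k$. On it $\zeta=2|k|xe^{i\pi/8}$.

We first bound $u$ for $px\le2$. The quantity
\[
Z=\ln(1+\zeta/\tau)=\zeta\int_0^1\frac{d\sigma}{\tau+\sigma\zeta}
\]
has argument in $[0,\pi/8]$. In $\kappa=i\mu^2/k+2ik$ the first term has argument in $[\pi/2,9\pi/8]$, so its product with $Z$ has nonpositive real part. Hence $\re(\kappa Z)\le2|k||Z|\le\frac12\re Z$. The integrand of (\ref{u}) is then dominated by the integrable function $e^{-\tau}\tau^{2\ell}(1+4/\tau)^{\ell+1/2}$. Moreover, $|\kappa Z|\le2|b|x/\tau$. By dominated convergence,
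\begin{equation}\label{usmall}
|u|\le Cx^{-\ell}\quad(px\le2),\qquad \rho^\ell u\to1\ \text{uniformly as } px\to0 .
\end{equation}

Next we bound the decay of $u$. Along the ray $u_{xx}=Uu$, where
\[
U=\frac{\Lambda}{x^2}+e^{i\pi/4}|k|^2-\frac{2e^{i\theta}(\mu^2+2k^2)}{x}.
\]
Since $5\pi/8\le\theta\le5\pi/4$ and $x\ge20$, we have $\re U\ge\frac12(|k|^2+\mu^2/x)$. Thus $|u|^2$ is convex. As it tends to zero, it is positive and decreasing.

Put $Y=-|u|_x/|u|\ge0$. The inequality $|u|_{xx}\ge(\re U)|u|$ gives $Y_x\le Y^2-\re U$. If $px\ge1$, then $\re U\ge a^2=p/(16x)$ on $[x,2x]$. Integrating backwards from $2x$, we find
\begin{equation}\label{decay}
Y(x)\ge a\tanh(ax)\ge c\sqrt{p/x}\qquad(px\ge1).
\end{equation}

The ratio $v=\chi/u$ solves the Volterra equation
\begin{equation}\label{volterra}
v(x)=1-e^{2i\theta}\int_x^\infty K(x,x')\,w(x')\,v(x')\,dx',\qquad
K(x,x')=u(x')^2\int_x^{x'}\frac{dx''}{u(x'')^2}.
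\end{equation}
Monotonicity of $|u|$ and (\ref{decay}) give $|K|\le C\min(x',\sqrt{x'/p})$. By (\ref{w}), $|w|\le C(\eta^2x^{-2}+x^{-4})$. Iteration therefore converges and yields
\begin{equation}\label{v}
|v-1|\le C\left\{\eta^2\big[1+(\ln(1/px))_+\big]+x^{-2}\right\},\qquad
|v_x|\le C(\eta^2x^{-1}+x^{-3}).
\end{equation}
Here $\eta^2\ln(1/p)\to0$ as $\eta\to0$, because $p\ge\eta^2$.

(a) By (\ref{usmall}) and (\ref{v}), $\chi$ is bounded on compact parts of the ray. Along any sequence with $\eta\to0$, a subsequence of $(\theta,\xi,\chi)$ converges. The limit of $\chi$ solves the static equation and equals $\rho^{-\ell}[1+O(x^{-2})]$, so it is $\chi_0$. The differential equation gives convergence of the derivatives, and carries the convergence along the arc $|\rho|=R$ to the real axis.

(b) If $\partial$ denotes $\partial_\omega$ or $\partial_\mu$, the Riccati equation for $\chi'/\chi$ gives
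\[
\partial g=\chi(R)^{-2}\int_R^{\infty}(\partial Q)\,\chi^2\,d\rho ,
\]
where the contour follows the arc and then the ray. On this contour $|\partial Q|\le C\eta$. By (\ref{usmall}), (\ref{decay}) and (\ref{v}), $|\chi|\le Ce^{-c\sqrt{px}}$, so that $\int|\chi|^2|d\rho|\le C/p$.

(c) At $x=1/p$, (\ref{usmall}) and the differential equation give $|u|+|u'|/p\le Cp^\ell$. By (\ref{v}), the pairs $(\chi,\chi'/p)$ and $(u,u'/p)$ differ there by $O(\eta^2p^\ell)$. On the arc $|\rho|=1/p$ we have $Q=O(p^2)$ and $w=O(\eta^2p^2)$. Gronwall's inequality carries both bounds along this arc to $\rho=1/p$, where we evaluate the two fluxes. \hfill$\square$

\subsection{Zeros of the flux}

\noindent\textbf{Lemma 2.} \emph{For sufficiently small $\delta$, $0<\omega\le\delta$ and $0\le\mu\le\delta$, the flux vanishes exactly on $\ell+1$ curves $\mu=\bar\mu_j(\omega)$. They are given by convergent power series,}
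\begin{equation}\label{curves}
\bar\mu_j(\omega)=\omega\Big[1+\frac{\omega^2}{2j^2}+O(\omega^4)\Big]\quad(j=1,\dots,\ell),\qquad
\bar\mu_0(\omega)=\sqrt2\,\omega\,[1+O(\omega)].
\end{equation}
\emph{The flux is positive for $\mu<\bar\mu_\ell(\omega)$ and changes sign across each curve. Wherever $J\le0$, we have $\omega<\mu$, $\mu^2\le Cq$ and $|J|\le Cq$.}

\medskip
\noindent\emph{Proof.} For $\omega>\mu$, Eq.~(\ref{J0}) gives $J_0\ge cp^{2\ell+1}$. For $\omega<\mu$ put $\nu=b/q$. If $\nu\ge\ell+\frac12$, then $p=q+b+2q^2\le Cb$, and again $J_0\ge cp^{2\ell+1}$. In both cases Lemma 1(c) gives
\begin{equation}\label{Jpos}
J\ge cp^{2\ell+1}>0 .
\end{equation}
Since $\nu=\mu^2/q-2q>-\frac12$, it remains to consider $-\frac12\le\nu\le\ell+\frac12$. In this range $\mu^2\le Cq$.

In the variable $z=q\rho$, the function $X=q^{-\ell}\chi$ satisfies
\[
X_{zz}=\Big[1-\frac{2\nu}{z}+\frac{\Lambda}{z^2}-\frac{w(z/q)}{q^2}\Big]X .
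\]
By (\ref{w}) with $b=q\nu$ and $k^2=-q^2$, the last term is holomorphic in $(q,\nu)$ in a full neighborhood of $q=0$. For $|z|\ge1$ it is bounded by $C(|q\nu|+|q|^2)|z|^{-2}$.

The reference solution $q^{-\ell}u$ depends only on $z$ and $\nu$, and is holomorphic for $\re\nu>-1$. Far out on the ray $\arg z=9\pi/8$, the kernel of (\ref{volterra}) is bounded in the variable $z$. The iteration thus converges uniformly for small complex $q$ and for complex $\nu$ near the interval. Continuing along a fixed path to $z=1$, we find that $X$ and $X_z$ are holomorphic in $(q,\nu)$. They differ from their Coulomb values by $O(|q\nu|+|q|^2)$.

Let $X^*(z;q,\nu)=\overline{X(z;\bar q,\bar\nu)}$ for real $z$, and let $S=(X^*X_z-XX^*_z)/2i$ at $z=1$. The function $S$ is holomorphic, and for real arguments it is real with $J=q^{2\ell+1}S$. By (\ref{J0}),
\begin{equation}\label{S}
S(q,\nu)=\frac{2\pi\,4^\ell}{[(2\ell)!]^2}\;\nu\prod_{j=1}^\ell(\nu^2-j^2)+O(|q\nu|+|q|^2).
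\end{equation}
On our interval the polynomial has the simple zeros $0,1,\dots,\ell$ and no others. By the implicit function theorem and compactness, for small $q$ the zeros of $S$ are simple and lie on real-analytic curves $\nu_j(q)=j+O(q)$. Inserting $\nu_0=O(q)$ back into (\ref{S}) improves this to $\nu_0=O(q^2)$.

On these curves $\omega^2=q\nu_j(q)+q^2$ and $\mu^2=\omega^2+q^2$. The first relation can be inverted analytically. It gives $q=\omega^2/j+O(\omega^4)$ for $j\ge1$, and $q=\omega+O(\omega^2)$ for $j=0$. This proves (\ref{curves}). The remaining claims follow from (\ref{S}). \hfill$\square$

\subsection{Propagation through the cavity}

Let $s\in[0,L]$ be the tortoise distance measured inwards from the matching radius. By (\ref{fy}), $df/ds=-f\,df/dy\le-cf$, and hence $|V|\le Cf\le Ce^{-cs}$. We write
\begin{equation}\label{ab}
\Psi=\alpha(s)\cos\omega s+\beta(s)\frac{\sin\omega s}{\omega},\qquad
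\Psi_s=-\alpha(s)\,\omega\sin\omega s+\beta(s)\cos\omega s .
\end{equation}
Then $\alpha_s=-V\Psi\sin(\omega s)/\omega$ and $\beta_s=V\Psi\cos\omega s$. The matrix of this linear system is $O\big((1+s)^2e^{(2|\omega|-c)s}\big)$, which is integrable. Its transfer matrix from $0$ to $L$ is therefore holomorphic and bounded for small complex $\omega$ and $\mu$, uniformly in $L\le\infty$. By Cauchy's inequality its derivatives are bounded as well. From now on, $\alpha$ and $\beta$ denote the values at $s=L$ for the outgoing solution.

By Lemma 1(a), $\alpha$ is bounded and $\beta\to\beta_0$ as $\eta\to0$, where
\begin{equation}\label{beta0}
\beta_0=\frac{\mathcal Q_\ell}{r}\bigg|_{y=0},\qquad
\mathcal Q_\ell=-r^2\frac{d\Phi_0}{dr_*}\bigg|_{y=0}.
\end{equation}
We have used the fact that $dr/dr_*$ vanishes at the throat or horizon.

The static equation reads $\partial_{r_*}(r^2\partial_{r_*}\Phi_0)=\Lambda f\Phi_0$, and $\Phi_0\sim r^{-\ell-1}$ at infinity. Hence $\Phi_0$ and $-r^2\partial_{r_*}\Phi_0$ are positive and do not decrease inwards. It follows that $c\le\beta_0\le C$, and that $\mathcal Q_0=1$.

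For small $\delta$ we may thus define
\begin{equation}
D=\alpha/\beta,\qquad G(\omega,\mu)=\arctan(\omega D),\qquad |G|\le C|\omega| .
\end{equation}
The function $D$ is a M\"obius function of $g$ with bounded holomorphic coefficients and a denominator bounded away from zero. Lemma 1(b) then gives
\begin{equation}\label{lip}
|\partial_\omega G|+|\partial_\mu G|\le C(1+|\omega|\eta/p)\le C .
\end{equation}

The Lipschitz map
\begin{equation}\label{retract}
\omega\mapsto\re\omega+i\min\{\im\omega,(\mu-\re\omega)_+\}
\end{equation}
retracts the convex set $\mathcal D'=\{0\le\mu\le\delta,\ |\omega|\le\delta,\ \re\omega\ge0\}$ onto $\mathcal D$. Any two points of $\mathcal D$ are therefore joined in $\mathcal D$ by a path of length at most $C$ times their distance. An arbitrarily small downward displacement of the path avoids $\omega=\mu$. By (\ref{lip}), $G$ is Lipschitz on $\mathcal D$ and extends continuously to $\omega=\mu$. Composing with (\ref{retract}), we extend it to a Lipschitz function on $\mathcal D'$, still with $|G|\le C|\omega|$.

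For real $\omega$, Eqs.~(\ref{flux}) and (\ref{ab}) give $\im(\alpha\bar\beta)=J$. Consequently,
\begin{equation}\label{imG}
\im G=\frac{\omega J}{|\beta|^2}\,[1+O(\omega^2)].
\end{equation}
At $\omega=\mu>0$ we define $J$ by continuity. It is positive there by (\ref{Jpos}).

\section{QNMs and critical masses}\label{sec:qnms}

\noindent\textbf{Theorem.} \emph{For every $\ell\ge0$ there are $\delta>0$ and $\epsilon_0>0$ with the following properties.}

(i) \emph{Let $0<\epsilon<\epsilon_0$. For each integer $n\ge0$ with $(n+1)\pi\le\delta L$, the wormhole has a QNM $\omega_n(\mu)=\omega_R+i\omega_I$ of parity $(-1)^n$, continuous for $0\le\mu\le\delta$. There are no other QNMs in $\mathcal D$ with $0<|\omega|\le\delta/4$. The frequencies satisfy}
\begin{align}
\omega_R&=\frac{3(n+1)}{\pi\lambda}\,\big[1+O(1/\lambda)\big],\label{re}\\
\omega_I&=-\frac{6\,\omega_R}{\mathcal Q_\ell^2\,\lambda}\,\big[1+o(1)\big]\,
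\big[J_0(\omega_R,\mu)+O(\eta^2p^{2\ell+1})\big].\label{im}
\end{align}
\emph{Here $\eta$ and $p$ are evaluated at $(\omega_R,\mu)$, and $o(1)\to0$ uniformly as $\epsilon,\omega_R,\mu\to0$.}

(ii) \emph{Each of these modes is exactly real for precisely $\ell+1$ masses in $[0,\delta]$,}
\begin{equation}\label{crit}
\mu_{n\ell}<\dots<\mu_{n1}<\mu_{n0},\qquad \mu_{nj}=\bar\mu_j\big(\omega_n(\mu_{nj})\big),
\end{equation}
\emph{with $\bar\mu_j$ given by (\ref{curves}). The mode is damped for $\mu<\mu_{n\ell}$, and $\omega_I$ changes sign at each $\mu_{nj}$.}

(iii) \emph{The black holes, $0\le\xi\le\xi_c$, have no QNMs in $\mathcal D$. In particular, they have no critical mass below $\delta$.}

\medskip
\noindent\emph{Proof.} (i) By (\ref{ab}), the even and odd conditions at $s=L$ are $\cos(\omega L+G)=0$ and $\sin(\omega L+G)=0$. Since $|G|\le C|\omega|$ and $L$ is large, their nonzero solutions with $\re\omega\ge0$ are exactly the solutions of
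\begin{equation}\label{quant}
\omega L+G(\omega,\mu)=(n+1)\frac\pi2,\qquad n=0,1,2,\dots
\end{equation}
Put $\Omega_n=(n+1)\pi/2L$. Every solution obeys $\omega=\Omega_n[1+O(1/L)]$. In particular, $|\omega|\le\delta/4$ implies $\Omega_n\le\delta/2$.

For $\Omega_n\le\delta/2$, the map $\omega\mapsto\Omega_n-G/L$ is a contraction of the disc $|\omega-\Omega_n|\le\Omega_n/2$ into itself. It has a unique fixed point $\omega_n(\mu)$, and
\begin{equation}\label{lipmu}
|\omega_n(\mu)-\omega_n(\mu')|\le C|\mu-\mu'|/L .
\end{equation}
The imaginary part of (\ref{quant}) and the Lipschitz bound give $|L\omega_I+\im G(\omega_R,\mu)|\le C|\omega_I|$. Together with (\ref{imG}), this yields
\begin{equation}\label{exact}
\omega_I=-\frac{\omega_R\,J(\omega_R,\mu)}{|\beta|^2L}\,\big[1+O(1/L)+O(\omega_R^2)\big].
\end{equation}

We must check that the fixed point lies in $\mathcal D$, where $G$ has its original meaning. This is clear if $J\ge0$. If $J<0$, Lemma 2 gives $\omega_R<\mu$ and $\omega_I\le C\mu q/L$. On the other hand, $\mu-\omega_R\ge q^2/2\mu$. Hence
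\[
\frac{\omega_I}{\mu-\omega_R}\le\frac{C\mu^2}{qL}\le\frac CL<1,
\]
as required. The fixed point is never $\omega=\mu$, because $J>0$ there. It is therefore a QNM. Equations (\ref{re}) and (\ref{im}) now follow from (\ref{L}), (\ref{beta0}), (\ref{exact}), Lemma 1(c) and $r_m\to\pi$.

(ii) By (\ref{exact}), $\omega_I$ has the sign of $-J(\omega_R,\mu)$ and vanishes exactly when $J$ does. By Lemma 2 this happens precisely at the zeros of the functions
\[
\mu\mapsto\mu-\bar\mu_j\big(\omega_R(\mu)\big),\qquad j=0,\dots,\ell .
\]
Since $|d\bar\mu_j/d\omega|\le2$, Eq.~(\ref{lipmu}) shows that each of these functions is strictly increasing. Each is negative at $\mu=0$. Each is positive at $\mu=\delta$, because $\bar\mu_j(\omega_R)\le\frac32\omega_R$ and $\omega_R\le\frac\delta2[1+O(1/L)]$. Each therefore has exactly one zero. The ordering and the sign changes follow from $\bar\mu_\ell<\dots<\bar\mu_0$ and Lemma 2.

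(iii) At a horizon the ingoing condition is $\Psi\sim e^{i\omega s}$ as $s\to\infty$, that is, $\beta=i\omega\alpha$. This is incompatible with $|\beta|\ge c$ and $|\alpha|\le C$ when $\delta$ is small. \hfill$\square$

\medskip
We now restore $M$. For fixed $n$, and with $\lambda=-\ln[1-(\xi_c/\xi)^{2/3}]$, the critical masses behave near the transition as
\begin{equation}
M\mu_{nj}\simeq\frac{3(n+1)}{\pi\lambda}\quad(1\le j\le\ell),\qquad
M\mu_{n0}\simeq\frac{3\sqrt2\,(n+1)}{\pi\lambda}.
\end{equation}
The first $\ell$ of them are separated according to
\begin{equation}
\omega=\mu\Big[1-\frac{M^2\mu^2}{2j^2}+O(M^4\mu^4)\Big],\qquad j=1,\dots,\ell .
\end{equation}
This is the Bohr formula for a scalar field bound to a mass $M$ \cite{Det}. The hydrogen-like bound states require $j\ge\ell+1$, so the quasi-resonances occupy exactly the levels missing from that series. The last quasi-resonance, $\mu\simeq\sqrt2\,\omega$, occurs where the effective Coulomb charge $M(2\omega^2-\mu^2)$ changes sign.

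Each critical mass is an endpoint of an interval on which the mode is damped, so each is a quasi-resonance in the usual sense \cite{OS,KZ}. For $\ell\ge1$ the loss of the mode at the first of them is temporary. The dipole modes, for example, leave the lower half-plane at $\mu_{n1}$ and re-enter it at $\mu_{n0}$. The intervals with $\omega_I>0$ do not signal an instability. On them $\im k<0$ and the solution is not normalizable, while the operator $-d^2/dr_*^2+V$ is nonnegative.

The critical masses can also be counted. Along the $j$th curve the left-hand side of (\ref{quant}) is real and strictly increasing, and equals $\omega L+O(\omega)$. Summing over $j$, the number of quasi-resonances with $\mu\le\mu_*$, where $M\mu_*\le\delta/4$, is
\begin{equation}
\mathcal N=\frac\pi3\Big(\ell+\frac1{\sqrt2}\Big)M\mu_*\,\lambda\,\big[1+O(M\mu_*)\big]+O(1).
\end{equation}
It diverges as $\xi\to\xi_c$ from above, whereas by (iii) it is zero for $\xi\le\xi_c$.

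Equation (\ref{im}) also explains the growth of the lifetime observed in Ref.~\cite{Lut}. At fixed $\omega$, $J_0$ decreases strictly on $0\le\mu\le\omega$. For fixed $n$ the damping rate is of order $\lambda^{-2\ell-3}$ at $\mu=0$, and of order $\lambda^{-4\ell-4}$ at the threshold $\mu=\omega_R$. For the massless monopole it is $-M\omega_I\simeq54(n+1)^2/(\pi^2\lambda^3)$.

As a consistency check, take the time-domain frequencies of Ref.~\cite{Lut} for $\ell=1$, $\xi=4$ and $M=1$. They are $0.19627-0.00309i$ at $\mu=0$ and $0.19888-0.00221i$ at $\mu=0.1$. Here $\lambda\approx4.56$, and the leading term of (\ref{re}) gives $0.21$. Inserting the two real parts into the leading term of (\ref{im}) gives $0.70$ for the ratio of the damping rates, against the reported $0.72$. We do not claim that these parameters lie in the range covered by the theorem.

\section{Conclusions}\label{sec:concl}

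We have proved that exactly undamped QNMs of a massive scalar field exist in every multipole of the symmetric wormhole of Covariant Effective Quantum Gravity, sufficiently close to the transition. This confirms the conjecture of Ref.~\cite{CKZ} for these geometries. It also turns the trend observed in Ref.~\cite{Lut} into a complete description of the low-frequency spectrum at small mass. Each mode has $\ell+1$ critical masses, fixed by the zeros of a Stokes multiplier, and for $\ell\ge1$ it reappears after it first becomes undamped. Quasi-resonances at arbitrarily small mass distinguish these wormholes from the black holes of the same family.

Our results concern the mirror-symmetric geometry of Refs.~\cite{KSt,Lut}, in which $f$ has a kink at the throat by (\ref{fy}). If the metric is instead continued analytically to $\vartheta>\pi/2$, then $f$ keeps decreasing and has a simple zero behind the throat. The argument for (iii) then applies, and the low-frequency modes are absent.

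The constants $\delta$ and $\epsilon_0$ depend on $\ell$ and have not been evaluated. We have not treated wormholes far from the transition, the black hole quasi-resonances at larger mass, or fields with spin. The condition $J=0$ is necessary for a quasi-resonance at every $\xi>\xi_c$ and every mass, so following its zero curves to larger $M\mu$ is a natural next step.

\end{document}
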